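\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\av}{av}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title{The maximum degree of induced subgraphs of the Kneser graph\\ in the linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
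Let $\F$ be a set of vertices of the Kneser graph $K(n,k)$ that is larger than a union of $s$ stars. Chau, Ellis, Friedgut and Lifshitz proved that if $n\ge 10000ks^5$, then $\F$ induces a subgraph whose maximum degree is at least $1-O(\sqrt{s^3k/n})$ times
\[\frac{s}{s+1}\binom{n-k}{k}\frac{|\F|}{\binom nk}.\]
We prove this bound with no error term, for all $s$, whenever $n\ge Ck$. This is deduced from a finer result. For $n\ge Cks$, and all sizes between those of $s$ and $s+1$ stars, we determine the least possible maximum degree up to a factor $1+o(k^2/n^2)$ and a rounding error $O(s)$. At a natural sequence of sizes we determine it exactly and show that the extremal family is unique. In particular, unions of $s$ stars are the only minimizers of their size for $n\ge Cks$, and this range is best possible up to the constant $C$. We also prove the dense minimizer conjecture of Chau, Ellis, Friedgut and Lifshitz for $n\ge Ck^2$.
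\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$, and let $\binom Xk$ be the family of $k$-element subsets of $X$. The vertices of the \emph{Kneser graph} $K(n,k)$ are the members of $\binom{[n]}k$, and its edges are the disjoint pairs. Given $\F\subseteq\binom{[n]}k$, let $d_\F(A)$ be the number of members of $\F$ disjoint from a set $A$. Then $\Delta(\F)=\max_{A\in\F}d_\F(A)$ is the maximum degree of the subgraph induced by $\F$. For $S\subseteq[n]$, the family $\D_S$ of all $k$-sets meeting $S$ is a \emph{union of $|S|$ stars}.

For $n\ge2k$, the Erd\H os--Ko--Rado theorem gives $\Delta(\F)>0$ as soon as $\F$ is larger than a star. Huang's theorem on induced subgraphs of the hypercube \cite{Huang} prompted the question of how small $\Delta(\F)$ can be when $|\F|$ is given. Chau, Ellis, Friedgut and Lifshitz obtained the following answer.

\begin{theorem}[\cite{CEFL}, Theorem 1.1]\label{thm:old}
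If $n\ge10000ks^5$, $|\F|\ge|\D_{[s]}|$, and $\F$ is not a union of $s$ stars, then
\[\Delta(\F)\ge\Big(1-O\big(\sqrt{s^3k/n}\big)\Big)\frac s{s+1}\binom{n-k}k\frac{|\F|}{\binom nk}.\]
\end{theorem}

In this paper we find the correct order of the range of $n$, and we replace the error term by an explicit formula. The extremal families are those constructed in \cite[Example 2.2]{CEFL}.

\begin{notation}
Let $k\ge2$, and put $p=k/n$, $\ell=k-1$ and $N=n-s-1$. Given an $(s+1)$-set $S$, call a $k$-set a \emph{single} if it has exactly one point in $S$, and a \emph{core set} if it has at least two. For $T\subseteq[n]\setminus S$, let $\G(S,T)$ consist of all the core sets and of the singles contained in $S\cup T$. We write $\G_u$ for any such family with $|T|=u$.

As in \cite{CEFL}, $\F$ has \emph{size parameter} $\lambda\in[s,s+1]$ if $|\F|=|\D_{[s]}|+(\lambda-s)\binom N\ell$. Put $\tau=\lambda/(s+1)$. Let $t$ be the least integer with $|\G_t|\ge|\F|$, or equivalently with $\binom t\ell\ge\tau\binom N\ell$. Define
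\[\pi(u,\ell)=\frac{\binom{u-\ell}\ell}{\binom u\ell},\qquad d_0=\sum_{j=2}^s\binom sj\binom{N-\ell}{k-j},\qquad \Phi_u=d_0+s\tau\binom N\ell\pi(u,\ell),\qquad \Phi=\Phi_t.\]
Thus $\Phi$ is the expected number of neighbours of a given single of $\G_t$ after singles are deleted at random from $\G_t$ until $|\F|$ sets remain.
\end{notation}

\begin{theorem}\label{thm:main}
For each $\eps>0$ there is $C$ such that the following holds for $k\ge2$, $s\ge1$ and $n\ge Cks$. Suppose that $\F\subseteq\binom{[n]}k$ has size parameter $\lambda\in[s,s+1]$ and is not a union of $s$ stars.
\begin{enumerate}[label=(\roman*)]
\item We have $\Delta(\F)\ge(1-\eps k^2/n^2)\,\Phi$.
\item If $|\F|=|\G_t|$, then $\Delta(\F)\ge\Phi=d_0+s\binom{t-\ell}\ell$, with equality if and only if $\F$ is a copy of $\G_t$.
\item Some family of size $|\F|$, which is not a union of $s$ stars, has maximum degree at most $(1+\eps k^2/n^2)\,\Phi+3s$.
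\end{enumerate}
\end{theorem}

It follows that both the error term and the restriction on $s$ can be removed from Theorem~\ref{thm:old}. In the next two statements $C$ is an absolute constant.

\begin{corollary}\label{cor:clean}
Let $n\ge Ck$ and let $s\ge1$ be arbitrary. If $|\F|\ge|\D_{[s]}|$ and $\F$ is not a union of $s$ stars, then
\[\Delta(\F)\ge\frac s{s+1}\binom{n-k}k\frac{|\F|}{\binom nk}.\]
\end{corollary}

\begin{corollary}\label{cor:jump}
Let $k\ge2$ and $n\ge Cks$. If $|\F|\ge|\D_{[s]}|$ and $\F$ is not a union of $s$ stars, then
\[\Delta(\F)-\Delta(\D_{[s]})\ge\Big(\frac1{s+1}-O(k/n)\Big)\binom{n-k-s}{k-1}>0.\]
\end{corollary}

The jump described by Corollary~\ref{cor:jump} was established in \cite{CEFL} for $n\ge10000ks^5$. For $n=ks$ and $s$ large, unions of $s$ stars are not minimizers at all (Example~\ref{ex:range}). So the range in Theorem~\ref{thm:main} and Corollary~\ref{cor:jump} is optimal up to the constant. We do not determine the best constant; the same example shows that it is larger than $2.3$. For $k\ge4$, Theorem~\ref{thm:main} also exhibits a second sequence of jumps, of relative size $\Theta(k^2/n^2)$, which occur whenever $|\F|$ passes one of the numbers $|\G_t|$.

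Our method also applies to dense families. The last assertion below is the \emph{dense minimizer conjecture} \cite[Conjecture 2.5]{CEFL} in the range $n\ge Ck^2$. We leave its exact form open for smaller $n$.

\begin{theorem}\label{thm:dense}
For each $\eps>0$ there is $C$ such that the following holds for $k\ge2$ and $n\ge Ck$. Let $\frac12\binom nk\le m\le\binom nk$, let $t$ be least with $\binom tk\ge m$, and let $\Delta_m$ be the minimum of $\Delta(\F)$ over $\F\subseteq\binom{[n]}k$ of size $m$. Then
\[(1-\eps k^2/n^2)\,m\pi(t,k)\le\Delta_m\le(1+\eps k^2/n^2)\,m\pi(t,k)+2.\]
If $m=\binom tk$, or if $n\ge Ck^2$, then $\Delta_m$ is attained by a subfamily of $\binom{[t]}k$.
\end{theorem}

Before \cite{CEFL}, Frankl and Kupavskii \cite{FK} had obtained bounds and structural results for this problem when $n$ is at least quadratic in $k$. Das, Gan and Sudakov \cite{DGS} studied the number of induced edges in place of the maximum degree. Recently Y.~Huang \cite{YH} showed that, for $k\ge3$ and $n\ge(s+2)k$, unions of $s+1$ stars are the largest families in which the neighbourhood of each member can be covered by $s$ points. That hypothesis is stronger than the corresponding bound on $\Delta(\F)$.

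\subsection*{Proof strategy}
We first locate the $s+1$ centres. Here we use two ideas from \cite[Section 4]{CEFL}: a fourth moment bound for the linear part of a function, and the fact that a family of small maximum degree has either tiny or large density in each star. We apply the moment bound to the \emph{difference} between $\F$ and a structured approximation. The errors are then proportional to this difference, which is what allows $n$ to be linear in $s$.

Next we consider the links of the centres, which have density about $\tau\ge1/2$. We show that they are all close to a single complete family $\binom T\ell$. The main tool is an inequality for sums of independent random variables (Lemma~\ref{lem:key}).

Finally we compare $\F$ with $\G=\G(S,T)$ and show that $\F\setminus\G$ is much smaller than $\G\setminus\F$. This way of passing from stability to an exact result is familiar; see for instance \cite{EL}.

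\section{Upper bounds, and the range of $n$}\label{sec:upper}

Unless we say otherwise, asymptotic notation refers to a sequence of instances with $k\ge2$ and $sp\to0$. The parameters $k$ and $s$ may be bounded or unbounded. All estimates are uniform over the points, sets and indices that occur, and statements are meant for sufficiently late terms of the sequence.

We begin with some binomial estimates. Put
\[q=\frac\ell N,\quad D=\binom{n-k}k,\quad D'=\binom{N-\ell}\ell,\quad Z=(s+1)\binom N\ell,\quad c_u=\frac{\binom u\ell}{\binom N\ell},\quad\rho_u=\frac{\pi(u,\ell)}{\pi(N,\ell)}.\]
Then $q=\Theta(p)$, $D'=(1+o(1))pD$, $d_0=O(s^2pD')$ and $\Phi_u=d_0+sD'\tau\rho_u$. There are $Z$ singles and $O(spZ)$ core sets, and $|\F|$ is the number of core sets plus $\tau Z$.

Let $\sigma(c)=\ell(c^{-1/\ell}-1)$, so that $\ln(1/c)\le\sigma(c)\le1/c-1$. We have $c_{u-1}/c_u=1-\ell/u$ and $\rho_{u-1}/\rho_u=1-\ell^2/(u-\ell)^2$. If $c_u\ge1/4$ then $u\ge N/4$, and multiplying these identities gives
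\begin{gather}
c_u-c_{u-1}=\Theta(q),\qquad\rho_u-\rho_{u-1}=\Theta(q^2),\label{eq:steps}\\
\ell(N/u-1)=\sigma(c_u)+O(q),\qquad\rho_u=1-q\sigma(c_u)+O(q^2).\label{eq:rho}
\end{gather}
These need only $\ell=o(N)$. In particular $c_t=\tau+O(p)$ and $\rho_t=1-q\sigma(\tau)+O(p^2)$. For $1\le j\le\min(k,s+1)$ and $b\in\{\ell,k\}$, comparing consecutive values of $j$ and of $b$ gives
\begin{equation}\label{eq:ratio}
\binom{N-b}{k-j}\Big/\binom N{k-j}=(1+O(jp))\,\pi(N,\ell).
\end{equation}
Let $\alpha_r=|\D_{[r]}|/\binom nk$ and $\delta_r=\Delta(\D_{[r]})/D=1-\binom{n-k-r+1}k/D$. Then
\[\alpha_{r+1}-\alpha_r=p\prod_{j=1}^r\Big(1-\frac\ell{n-j}\Big),\qquad\delta_{r+1}-\delta_r=\frac p{1-p}\prod_{j=1}^{r-1}\Big(1-\frac\ell{n-k-j}\Big).\]
Hence, for $1\le r=O(s)$,
\begin{equation}\label{eq:incr}
\alpha_{r+1}-\alpha_r=(1-o(1))p,\qquad\frac{\delta_{r+1}-\delta_r}{\alpha_{r+1}-\alpha_r}=1+\frac{k+\ell}n+o(p),\qquad\alpha_r-\delta_r=(1+o(1))p.
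\end{equation}
Lastly, $\Delta(\D_{[s+1]})=d_0+sD'$ and $\Delta(\D_{[s]})=d_0+(s-1)D'$. Since $\sigma(\tau)\le1/s$, we get
\begin{equation}\label{eq:jump}
\Phi-\Delta(\D_{[s]})=(s\tau\rho_t-s+1)D'\ge\Big(\frac1{s+1}-O(p)\Big)D'>0.
\end{equation}

\begin{lemma}\label{lem:thin}
Suppose that $\ell=o(t)$ and $\binom{t-1}\ell\le m\le\binom t\ell$. There is $\A\subseteq\binom{[t]}\ell$ of size $m$ such that $d_\A(B)\le(1+o(\ell^2/t^2))\,m\pi(t,\ell)+2$ for all $B\in\binom{[t]}\ell$.
\end{lemma}

\begin{proof}
Put $h=\binom t\ell-m$, $y=t/\ell$ and $d=\binom{t-\ell}\ell\ge(y-1)^\ell$. It suffices to find a family $\HH$ of $h$ sets to delete such that $d_\HH(B)\ge h\pi(t,\ell)-o(d/y^2)-2$ for all $B$.

If $\ell\ge4$, choose $\HH$ at random. Each $d_\HH(B)$ is hypergeometric with mean $h\pi(t,\ell)\le d/y$. By the Chernoff bound and a union bound, with positive probability none of them falls below its mean by more than $O(\sqrt{(d/y)\,\ell\ln y})=o(d/y^2)$.

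If $\ell\le3$, choose $\HH$ to minimize the sum of the squares of its point degrees. These degrees differ by at most one, since otherwise some member could be moved from a point of largest degree to a point of smallest degree. So $d_\HH(B)\ge h-\ell(\ell h/t+1)$. For $\ell=1$ we have $\pi(t,1)=1-1/t$ and are done. For $\ell=2,3$ we have $\pi(t,\ell)=1-\ell^2/t+O(t^{-2})$ and $h=O(t^{\ell-1})$, so the loss is $\ell+O(t^{\ell-3})\le2+o(d/y^2)$.
\end{proof}

\begin{example}[The extremal families]\label{ex:upper}
In any subfamily of $\D_S$, where $|S|=s+1$, a core set has degree at most $\Delta(\D_{[s]})$. By \eqref{eq:jump} this is less than $\Phi$. Hence $\Delta(\G_t)=\Phi$ when $\tau=c_t$. For general $\tau$, use Lemma~\ref{lem:thin} to choose $\A_i\subseteq\binom T\ell$ for $i\in S$, where $|T|=t$, with sizes as equal as possible and summing to $\tau Z$. Take all the core sets, and the singles $B\cup\{i\}$ with $B\in\A_i$. Each single has degree at most $(1+o(p^2))\Phi+3s$. This proves Theorem~\ref{thm:main}(iii).
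\end{example}

\begin{example}[The range is optimal]\label{ex:range}
Let $k\ge2$, $s\to\infty$ and $sk/n\to\mu\in[1/3,1]$. Then
\[\frac{1-\delta_s}{1-\alpha_s}=\prod_{j=0}^{k-1}\frac{1-(s-1)/(n-k-j)}{1-s/(n-j)}=1+\frac{k(1-\mu)}{n-s}+o(p),\]
so $\delta_s=\alpha_s-p(1-\alpha_s)(1-\mu)/(1-s/n)+o(p)$. On the other hand, apply Lemma~\ref{lem:thin} and \eqref{eq:rho} with $(n,k)$ in place of $(N,\ell)$. They give a family $\A$ of size $|\D_{[s]}|$ with
\[\Delta(\A)/D\le\alpha_s-p\alpha_s\ln(1/\alpha_s)+o(p).\]
If $\mu=1$, then $\Delta(\A)<\Delta(\D_{[s]})$ for every $k\ge2$. The same holds if $k\to\infty$ and $\mu=1/2.3$, since then $\alpha_s\to1-e^{-\mu}$ and $(1-\alpha_s)(1-\mu)<0.366<0.367<\alpha_s\ln(1/\alpha_s)$.
\end{example}

\begin{example}[The sparse minimizer conjecture]
Conjecture 2.4 of \cite{CEFL} predicts that, for large $n$, some minimizer consists of all the core sets and some singles, with the $s+1$ links $\A_i$ satisfying $|\A_i\triangle\A_j|\le1$. The last requirement is too strong. Let $k=2$, $s\ge3$ and $|\F|=|\D_S|-s$. A family of the predicted form omits $s$ singles through a common point $z\notin S$. The remaining single through $z$ then has degree $\Delta(\D_S)$. If we omit $s$ pairwise disjoint singles instead, every single loses at least $s-2$ neighbours. Theorem~\ref{thm:structure} below gives an approximate form of the conjecture.
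\end{example}

\section{Spectral and probabilistic tools}

\subsection{The spectrum of the Kneser graph}

For $\phi:\binom{[n]}k\to\mathbb R$, let $\EE\phi$ be its mean, $\EE_x\phi$ its mean over the sets containing $x$, and $\|\phi\|^2=\EE\phi^2$. Write $\PP(\HH)$ for the density of a family $\HH$. Let $M\phi(A)$ be the mean of $\phi$ over the $k$-sets disjoint from $A$, and put $\theta=k/(n-k)$.

By Lov\'asz \cite{Lovasz}, the eigenvalues of $M$ are $(-1)^j\binom{n-k-j}{k-j}/\binom{n-k}k$ for $0\le j\le k$. The $j$th has absolute value at most $\theta^j$. The eigenspace for $j=0$ consists of the constants, and that for $j=1$ of the functions $A\mapsto\sum_{x\in A}a_x$ with $\sum_xa_x=0$. Therefore
\begin{equation}\label{eq:spec}
M\phi=\EE\phi-\theta\phi^{(1)}+\phi^*,\qquad\|\phi^*\|\le\theta^2\|\phi\|,
\end{equation}
where $\phi^{(1)}$ is the projection of $\phi$ onto the latter eigenspace. As computed in \cite[Section 4.1]{CEFL}, its coefficients and norm are given by
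\begin{equation}\label{eq:coeff}
a_x=\frac{n-1}{n-k}(\EE_x\phi-\EE\phi),\qquad\|\phi^{(1)}\|^2=\frac{n-k}{n-1}\,p\sum_xa_x^2.
\end{equation}

We use Hoeffding's comparison of sampling with and without replacement \cite{Hoeffding}, in the following form. Let $y_1,\ldots,y_k$ be independent uniform points of $[n]$, let $A$ be a uniformly random $k$-set containing them, and let $L=\sum_ja_{y_j}$. By symmetry $\EE[L\mid A]=\phi^{(1)}(A)$. Since $\EE L^2=p\sum_xa_x^2$, it follows that, for $n\ge2k$,
\begin{equation}\label{eq:couple}
\EE(L-\phi^{(1)})^2=O(p\|\phi\|^2),\qquad\EE(\phi^{(1)})^4\le\EE L^4=O\big(\max_xa_x^2\,\|\phi\|^2+\|\phi\|^4\big).
\end{equation}

\begin{lemma}\label{lem:mix}
Suppose that $p=o(1)$ and $|\phi|=O(1)$.
\begin{enumerate}[label=(\alph*)]
\item $\|M\phi-\EE\phi\|\le\theta\|\phi\|$ and $p\sum_x(\EE_x\phi-\EE\phi)^2\le\|\phi\|^2$.
\item $\EE_x(M\phi-\EE\phi+\theta\,\EE_x\phi)^2=O(p^2\|\phi\|^2)$ for each $x$.
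\item $\PP(|M\phi-\EE\phi|\ge\zeta)=O((p/\zeta)^4\,\EE|\phi|)$ for $0<\zeta\le1$.
\item If $\EE|\phi|=o(1)$ and $\max_x|\EE_x\phi|=o(1)$, then for every family $\HH$,
\[\EE\big[|M\phi-\EE\phi|\one_\HH\big]=o(p)\,(\EE|\phi|+\PP(\HH)).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the eigenvalues and \eqref{eq:coeff}. Given $x\in A$, the variable $\phi^{(1)}$ has mean $\EE_x\phi-\EE\phi$ and variance at most $p\sum_ya_y^2=O(\|\phi\|^2)$. Also $|\EE\phi|\le\|\phi\|$ and $\EE_x(\phi^*)^2\le\theta^4\|\phi\|^2/p$. This gives (b). For (c), apply Markov's inequality to $(\phi^{(1)})^4$ and to $(\phi^*)^2$, using \eqref{eq:couple} and $\|\phi\|^2=O(\EE|\phi|)$. In (d), \eqref{eq:couple} gives $\EE(\phi^{(1)})^4=o(\EE|\phi|)$. By H\"older's inequality the left-hand side is at most
$o(p)(\EE|\phi|)^{1/4}\PP(\HH)^{3/4}+O(p^2)(\EE|\phi|)^{1/2}\PP(\HH)^{1/2}$.
\end{proof}

We shall use this lemma on other ground sets and with other set sizes. If $\phi$ is a function on $j$-sets and $j\le b$, its \emph{lift} $\phi^\uparrow$ assigns to a $b$-set the mean of $\phi$ over its $j$-subsets. Lifting preserves $\EE\phi$ and does not increase $\EE|\phi|$. Moreover $M\phi^\uparrow(B)$ is the mean of $\phi$ over the $j$-sets disjoint from $B$.

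\subsection{Sums of independent random variables}

We write $X^+=\max(X,0)$ and $X^-=\max(-X,0)$. The first lemma bounds the overshoot of a sum. Its proof is a covariance computation in the style of Stein's method.

\begin{lemma}\label{lem:over}
Let $X=\mu+b_1+\cdots+b_\ell$, where the $b_j$ are independent and bounded, $\EE b_j=0$ and $b_j\le c$. If $\PP(X>0)>0$ and $m=\EE[X\mid X>0]$, then $(m-\mu)(m-c)\le\Var X$.
\end{lemma}

\begin{proof}
Condition on all the summands except $b_j$, so that $X=b_j-r$ for a constant $r$. The variable $h=(b_j-r)(b_j-c)$ is non-positive when $X>0$ and non-negative otherwise. Hence $\EE[h\one_{X>0}]\le\EE h\cdot\PP(X>0)$. Now $h=b_j(X-c)+rc$ and $\EE h=\EE b_j^2+rc$, so
\[\EE[b_j(X-c)\one_{X>0}]\le\EE b_j^2\cdot\PP(X>0).\]
Removing the conditioning and summing over $j$ gives $\EE[(X-\mu)(X-c)\mid X>0]\le\Var X$. Jensen's inequality finishes the proof.
\end{proof}

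The next lemma is related to Feige's inequality and to the tail bounds behind the Erd\H os matching conjecture \cite{Fu,CSW}. Those results use only the means of the summands, and we do not rely on them. To reach density $1/2$ we use the fact that our summands are the degrees of a bounded function.

Let $y_1,\ldots,y_\ell$ be independent and uniform on $[0,1]$, and let $J_R$ count those lying in a set $R$. Fix $a$ with $\frac12-10^{-6}\le a<1$, and put $\xi=a^{1/\ell}$ and $\nu=\ell(1-\xi)=\xi\sigma(a)$. For a random variable $\phi$ on the same probability space, define its \emph{defect} by
\[\df(\phi)=\inf\{\EE[\phi J_R]:R\subseteq[0,1]\text{ has measure }1-\xi\}.\]
This is a concave function of $\phi$. Since $\nu\le\ln(1/a)<0.7$, we have $\EE J_R^2\le\nu+\nu^2<1.1^2$. Hence $|\df(\phi)-\df(\phi')|\le1.1\|\phi-\phi'\|$.

\begin{lemma}\label{lem:key}
Let $\phi$ and $f$ be $[0,1]$-valued random variables, both of mean $a$. Suppose that $\EE[\phi\mid y_j]=\gamma(y_j)$ for every $j$, and that $\sum_j(\gamma(y_j)-a)\ge z$ whenever $f>0$. Then
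\[\xi\,(z-a\sigma(a))+\df(\phi)\le(1-10^{-4})\df(f).\]
\end{lemma}

\begin{proof}
Choose a set $T$ of measure $\xi$ and a number $\gamma_0\ge0$ such that $\gamma\ge\gamma_0$ on $T$ and $\gamma\le\gamma_0$ on its complement $R$. Let $\bar\gamma\le a/\xi$ be the mean of $\gamma$ on $T$. Put $b=\bar\gamma-\gamma$ and $c=\bar\gamma-\gamma_0\in[0,a/\xi]$. Then $b\le c$ on $T$, $b\ge c$ on $R$, and $\int_Tb=0$. Write
\[X:=z-\sum_j(\gamma(y_j)-a)=\mu+\sum_jb(y_j),\qquad\text{where }\mu=z+\ell(a-\bar\gamma).\]
Since $\df(\phi)=\ell\int_R\gamma=\ell(a-\xi\bar\gamma)$, the left-hand side of the required inequality equals $\xi\mu$. So we may assume that $\mu>0$.

Let $J=J_R$, so that $\PP(J=0)=a$. Obtain $X_0$ from $X$ by replacing each $y_j\in R$ with a fresh uniform point of $T$. Then $X_0\le X$. The variable $X_0$ is independent of $J$, and is distributed as $X$ given $J=0$. Put $P=\PP(X_0>0)>0$ and $U=\EE X_0^-$. As $f\le\one_{X\le0}\le\one_{X_0\le0}$, we have $a\le1-P$. Let
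\[Y=\mu+\sum_{j:\,y_j\in T}b(y_j)=\EE[X_0\mid y_1,\ldots,y_\ell].\]
Jensen's inequality gives $\EE[Y^-\mid J]\le U$. We now derive three inequalities.

First, $\xi\Var X_0=\ell\int_Tb^2=-\ell\int_T\gamma b=\EE[\phi(\mu-Y)]\le a\mu+U$. The number $m=\EE[X_0\mid X_0>0]=(\mu+U)/P$ satisfies $m-\mu\ge(a\mu+U)/P>0$. So Lemma~\ref{lem:over} gives $m-c\le P/\xi$, that is,
\begin{equation}\label{eq:k1}
\xi\mu\le P^2+\xi(cP-U).
\end{equation}
Secondly, $\PP(X\le0,\,J\ge1)\ge a-a(1-P)=aP$, and $Y\le-c$ on this event. Hence
\begin{equation}\label{eq:k2}
acP\le\EE[Y^-\one_{J\ge1}]\le(1-a)U.
\end{equation}
This also shows that $\ell\ge2$, because the event is empty if $\ell=1$. Thirdly, let $R'$ be any set of measure $1-\xi$. The distribution of $b$ on the complement of $R'$ stochastically dominates its distribution on $T$. So $\PP(X\le0\mid J_{R'}=0)\le1-P$, and $\EE[fJ_{R'}]\ge a-a(1-P)$. Thus
\begin{equation}\label{eq:k3}
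aP\le\df(f).
\end{equation}
By \eqref{eq:k2}, $cP-U\le cP(1-2a)/(1-a)\le4\cdot10^{-6}cP$. Together with \eqref{eq:k1} and \eqref{eq:k3} this gives
\[\xi\mu\le P^2+4\cdot10^{-6}aP\le(P/a+4\cdot10^{-6})\df(f).\]
If $P\le\frac12-10^{-4}$, we are done.

Otherwise $a<\frac12+10^{-4}$, so $\nu\ge2(1-\sqrt a)>0.585$, while $\xi\mu<0.251$ because $P\le1-a$. Put $g=\one_{X\le0}$ and $g_0=\one_{X_0\le0}$. Since $\EE(g_0-f)=1-P-a\le1.01\cdot10^{-4}$, both $\|g-f\|$ and $\|g_0-g\|$ are at most $0.0101$. Now $\EE[g\mid y_j]$ is a non-decreasing function of $\gamma(y_j)$, so $\df(g)=\EE[gJ]$. Also $\EE[g_0J]=(1-P)\nu\ge a\nu$. Therefore $\df(f)\ge a\nu-2.2\cdot0.0101>0.27$, and the inequality holds in this case too.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We prove the following structural statement, with the conventions of Section~\ref{sec:upper}.

\begin{theorem}\label{thm:structure}
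Suppose that $\F$ has size parameter $\lambda\in[s,s+1]$, is not a union of $s$ stars, and satisfies $\Delta(\F)\le(1+O(p^2))\Phi$. Let $S$ be the set of points lying in at least $\frac14\binom{n-1}{k-1}$ members of $\F$. Then $|S|=s+1$, and there is $T\subseteq[n]\setminus S$ of size $u$, with $t\le u\le t+O(1)$, such that $\G=\G(S,T)$ satisfies
\[|\F\setminus\G|=o(|\F\triangle\G|)\qquad\text{and}\qquad\Delta(\F)\ge(1-o(p^2))\Phi_u.\]
If moreover $k^2=o(n)$, then $\F\subseteq\G$.
\end{theorem}

It suffices to prove this along some subsequence of each subsequence. So we may assume that $\tau$ converges, and that $s$ is constant or tends to infinity. Write $\Delta=\Delta(\F)$, $V=[n]\setminus S$ and $\F_\varnothing=\F\cap\binom Vk$.

\subsection{$\F$ has exactly $s+1$ popular points}

\begin{lemma}\label{lem:centres}
We have $|S|=s+1$ and $|\F\triangle\D_S|=O(Z/s)$. The density of $\F$ in each star with centre in $S$ is at least $\tau-o(1)$. The mean of $d_{\F\setminus\F_\varnothing}$ over $\binom Vk$ is at least $\Delta+D'/3$.
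\end{lemma}

\begin{proof}
Let $f=\one_\F$, $\alpha=\EE f=O(sp)$ and $\delta=\Delta/D$, so that $Mf\le\delta$ on $\F$. We have
\[\Phi/D\le\Phi_N/D=\delta_{s+1}-s(1-\tau)(\delta_{s+1}-\delta_s),\qquad\alpha=\alpha_{s+1}-(s+1)(1-\tau)(\alpha_{s+1}-\alpha_s).\]
As $s(1-\tau)\le1$, the hypothesis on $\Delta$ and \eqref{eq:incr} give
\begin{equation}\label{eq:gain}
\alpha-\delta\ge\alpha_{s+1}-\delta_{s+1}-(1-\tau)p-O(p^2)=(\tau-o(1))p.
\end{equation}
Put $\gamma_x=\EE_xf$. Applying Lemma~\ref{lem:mix}(b), and keeping only the members of $\F$, we obtain $\gamma_x\big((\tau-\gamma_x-o(1))^+\big)^2=O(\alpha)=o(1)$. So $\gamma_x\ge\tau-o(1)$ for $x\in S$, and $\gamma_x=o(1)$ for $x\notin S$. By Lemma~\ref{lem:mix}(a), $r:=|S|=O(s)$.

Divide the $k$-sets $A$ into classes according to $A\cap S$. Let $\bar f=\EE[f\mid A\cap S]$, $v=f-\bar f$ and $\eta_0=\PP(\F\triangle\D_S)=o(1)$. Then $\EE v=0$ and $\EE|v|\le2\eta_0$. For $x\in S$ we have $\EE_xv=0$. The number $\EE_x\bar f$ is the same for all $x\notin S$, so it is $O(\alpha)$, and $\EE_xv=o(1)$ for these $x$ as well. Lemma~\ref{lem:mix}(d) now gives
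\begin{equation}\label{eq:v}
\EE[|Mv|\one_\HH]=o(p\eta_0)\qquad\text{for all }\HH\subseteq\F\triangle\D_S.
\end{equation}
The operator $M$ commutes with permutations of $V$. So $Mv$ has mean zero on each class, and $M\bar f$ takes a constant value $g_I$ on the class $A\cap S=I$. On the members of $\F$ in that class, $Mv\le\delta-g_I$.

The class $I=\varnothing$ has density $1-o(1)$. So Lemma~\ref{lem:mix}(a) and \eqref{eq:gain} give
\begin{equation}\label{eq:g0}
g_\varnothing=\alpha+o(p)\ge\delta+(\tau-o(1))p.
\end{equation}
Taking $\HH=\F_\varnothing$ in \eqref{eq:v}, we find that $\PP(\F_\varnothing)=o(\eta_0)$. Hence
\begin{equation}\label{eq:eta0}
\alpha_r-\alpha=\eta_0-2\PP(\F_\varnothing)=(1-o(1))\eta_0.
\end{equation}
If $r\le s$, this forces $\eta_0=0$, and then $\F$ is a union of $s$ stars. So $r\ge s+1$.

For $x\in S$, the members of $\F$ in the class $\{x\}$ have density at least $p/3$ in $\binom{[n]}k$. As $Mv$ has mean zero on the class, $(g_{\{x\}}-\delta)^+p/3$ is at most the contribution to $\EE|Mv|$ of the non-members of $\F$ in the class. Summing over $x$ and using \eqref{eq:v}, we obtain
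\[\delta\ge\frac1r\sum_{x\in S}g_{\{x\}}-o(\eta_0/r).\]
By double counting, the average on the right equals $\EE[f(A)\,\omega_{|A\cap S|}]$, where
\[\omega_j=\frac{(r-j)\binom{n-k-r+j}\ell/D}{r\binom{n-r}\ell/\binom nk}.\]
These weights decrease, since $\omega_{j+1}\le(1-1/r)(1+O(p))\,\omega_j$. Also $\omega_1=1-1/r+O(p)$ by \eqref{eq:incr}. With $\one_{\D_S}$ in place of $f$, the same expectation equals $\delta_r$. Now $f-\one_{\D_S}$ is non-negative where $j=0$ and non-positive elsewhere. So the average is at least $\delta_r-\omega_1(\alpha_r-\alpha)$. Using \eqref{eq:eta0}, $rp=o(1)$ and \eqref{eq:incr}, we conclude that
\[\alpha-\delta\le\alpha_r-\delta_r-(1-o(1))\frac{\alpha_r-\alpha}r=\alpha_r-\delta_r-(1-o(1))\Big(1-\frac\lambda r\Big)p.\]
Suppose that $r\ge s+2$. By \eqref{eq:incr}, $\alpha_r-\delta_r$ differs from $\alpha_{s+1}-\delta_{s+1}$ by $O((r-\lambda)p^2)=o((1-\lambda/r)p)$. Comparing with \eqref{eq:gain} gives $(1-o(1))(1-\lambda/r)\le1-\tau$. But $1-\lambda/(s+2)$ is positive and at least $\frac43(1-\tau)$, a contradiction. So $r=s+1$.

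By \eqref{eq:eta0}, $\eta_0=O(p)$, which is the stated bound on $|\F\triangle\D_S|$. Then $\PP(\F_\varnothing)=o(p)$, so the mean of $d_{\F_\varnothing}$ over $\binom Vk$ is $o(D')$. The last assertion now follows from \eqref{eq:g0}.
\end{proof}

From now on all functions are defined on subsets of $V$, which has $N$ points. For $T\subseteq V$, put $\eta_T=|\F\triangle\G(S,T)|/Z$. For $I\subseteq S$ with $|I|\le k$, let
\[\F_I=\{A\setminus S:A\in\F,\ A\cap S=I\}\subseteq\binom V{k-|I|},\]
with indicator function $f_I$. We abbreviate $\F_{\{i\}}$ and $f_{\{i\}}$ to $\F_i$ and $f_i$, and write $\av$ for an average over $i\in S$.

\begin{lemma}\label{lem:outside}
If $c_{|T|}\ge1/4$, then $|\F_\varnothing|=O((sp)^4\eta_T)\binom Nk=O((sp)^3\eta_TZ)$. In particular, $|\F_\varnothing|=o(pZ)$.
\end{lemma}

\begin{proof}
Let $u=|T|$ and $\G=\G(S,T)$. On $\binom Vk$ we have $d_{\F\setminus\F_\varnothing}=d_\G+sD'M\psi$, where
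\[\psi=\frac1{sD'}\sum_{I\ne\varnothing}\binom{N-k}{k-|I|}(f_I-\one_{\G_I})^\uparrow\]
and the lifts are to $k$-sets. By \eqref{eq:ratio}, $|\psi|=O(1)$ and $\EE|\psi|=O(\eta_T)$. Up to an additive constant, $d_\G(A)$ equals $(s+1)\binom{|T\setminus A|}\ell$. This binomial coefficient is at least $\binom{u-k}\ell=(1-O(p))c_uD'$, and its mean is at most $c_uD'$. So $d_\G\ge\EE d_\G-o(D')$ everywhere. By the last part of Lemma~\ref{lem:centres},
\begin{equation}\label{eq:psi}
M\psi(A)-\EE\psi\le-1/(4s)\qquad\text{for all }A\in\F_\varnothing.
\end{equation}
Now apply Lemma~\ref{lem:mix}(c), and note that $\binom Nk=O(Z/(sp))$. For the last statement take $T=V$, for which $\eta_T=O(1/s)$.
\end{proof}

\subsection{The links are close to a complete family}

For $i\in S$ and $B\in\binom V\ell$ we have
\begin{equation}\label{eq:deg}
d_\F(B\cup\{i\})=d_0+sD'M\phi_i(B)+d_{\F_\varnothing}(B),
\end{equation}
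where, with lifts to $\ell$-sets,
\[\phi_i=\bar\phi_i-\chi_i,\qquad\bar\phi_i=\frac1s\sum_{j\in S\setminus\{i\}}f_j,\qquad\chi_i=\frac1{sD'}\sum_{\substack{I\subseteq S\setminus\{i\}\\|I|\ge2}}\binom{N-\ell}{k-|I|}(1-f_I)^\uparrow.\]
Note that $0\le\chi_i\le d_0/(sD')=o(1)$. Put $\delta'=(\Delta-d_0)/(sD')$. Then
\begin{equation}\label{eq:link}
M\phi_i\le\delta'\le\tau\rho_t+O(p^2)\qquad\text{on }\F_i.
\end{equation}
By \eqref{eq:ratio}, a missing core set with $j$ points in $S$ contributes $(1-\frac{j-1}s)(1+O(jp))/Z\le1/Z$ to $\av\EE\chi_i$. Each single in $\F$ contributes $1/Z$ to $\av\EE\bar\phi_i$. Hence
\begin{equation}\label{eq:mean}
\av\EE\phi_i\ge\tau-|\F_\varnothing|/Z=\tau-o(p).
\end{equation}
Lemma~\ref{lem:centres} gives $\EE f_i\ge\tau-o(1)$ for all $i$, and the size of $\F$ gives $\av\EE f_i\le\tau+o(1)$. Since $s$ is constant or $\tau\to1$, it follows that $\EE f_i=\tau+o(1)$ for all $i$.

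Let $T\subseteq V$ be any set whose size $u$ satisfies $c_u=\tau+o(1)$. Write $g_T$ for the indicator of $\binom T\ell$, and put $w_i=\phi_i-g_T$ and $\gamma^*=c_uN/u\ge\frac12-o(1)$. Then $\EE_xg_T=\gamma^*\one_{x\in T}$, and
\begin{equation}\label{eq:clique}
Mg_T(B)=\frac1{D'}\binom{u-\ell+|B\setminus T|}\ell\ge c_u\rho_u+\rho_uq\gamma^*|B\setminus T|,
\end{equation}
with equality if $B\subseteq T$. By \eqref{eq:steps} and \eqref{eq:rho}, $\rho_t=\rho_u+o(p)$ and $\rho_u=1-O(p)$. So \eqref{eq:link} implies
\begin{equation}\label{eq:local}
\rho_uq\gamma^*|B\setminus T|+Mw_i(B)-\EE w_i\le\tau-\EE\phi_i+o(p)\qquad\text{for }B\in\F_i.
\end{equation}

\begin{lemma}\label{lem:global}
There is $T\subseteq V$ such that $\|f_i-g_T\|=o(1)$ for all $i\in S$.
\end{lemma}

\begin{proof}
If $\tau\to1$, take $T=V$. Otherwise $s$ is constant. Divide $[0,1]$ into $N$ equal intervals labelled by the points of $V$. Let $y_1,\ldots,y_\ell$ be independent and uniform on $[0,1]$, and let $B$ be a uniformly random $\ell$-subset of $V$ containing their labels. We regard functions of $B$ as random variables. If $y_j$ has label $x$, then $\EE[\bar\phi_i\mid y_j]=\EE_x\bar\phi_i$. With $\theta=\ell/(N-\ell)$, put
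\[L_i=\sum_j\big(\EE[\bar\phi_i\mid y_j]-\EE\bar\phi_i\big),\qquad z_i=(\EE\phi_i-\delta')/\theta.\]
By \eqref{eq:spec}--\eqref{eq:couple}, $\|L_i-(\EE\phi_i-M\phi_i)/\theta\|=o(1)$. So by \eqref{eq:link}, outside an event of probability $o(1)$, $f_i=1$ implies $L_i\ge z_i-o(1)$. As $\|L_i\|=O(1)$, the $z_i$ are bounded above. By \eqref{eq:rho}, \eqref{eq:link} and \eqref{eq:mean}, $\av z_i\ge\tau\sigma(\tau)-o(1)$, so they are also bounded below.

Set each $f_i$ to zero on the exceptional event. Then scale down the resulting variables, and the $\bar\phi_i$, by factors $1-o(1)$ so that all of them have the same mean $a=\tau+o(1)$. These changes are $o(1)$ in norm. So Lemma~\ref{lem:key} gives, for the original variables,
\[\xi(z_i-\tau\sigma(\tau))+\df(\bar\phi_i)\le(1-10^{-4})\df(f_i)+o(1).\]
By concavity, $\sum_i\df(f_i)\le\sum_i\df(\bar\phi_i)$. Summing over $i$, we conclude that $\df(\bar\phi_i)=o(1)$ for every $i$.

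Using \eqref{eq:mean}, fix $i$ with $\EE\phi_i\ge\tau-o(p)$. Let $T$ consist of the $\lceil\xi N\rceil$ points $x$ at which $\EE_x\bar\phi_i$ is largest. Then $c_{|T|}=\tau+o(1)$ and $\EE[\bar\phi_i(1-g_T)]\le\df(\bar\phi_i)=o(1)$. Since $\EE f_j=\tau+o(1)$, we get $\|f_j-g_T\|=o(1)$ for $j\ne i$, and so $\|w_i\|=o(1)$. By \eqref{eq:local}, each $B\in\F_i$ with $B\not\subseteq T$ satisfies $Mw_i(B)-\EE w_i\le-q/3$. By Lemma~\ref{lem:mix}(a) these sets have density $o(1)$. Hence $\|f_i-g_T\|=o(1)$ too.
\end{proof}

We now adjust $T$ so that Lemma~\ref{lem:mix}(d) applies to the functions $w_i$.

\begin{lemma}\label{lem:clean}
The set $T$ in Lemma~\ref{lem:global} can be chosen so that, in addition, $\EE_xw_i=o(1)$ for all $i\in S$ and $x\in V$, and $p|V\setminus T|=O(1/s)$.
\end{lemma}

\begin{proof}
Start with any $T$ given by Lemma~\ref{lem:global}, so that $\|w_i\|=o(1)$ for all $i$. Averaging \eqref{eq:local} over $\F_i$ and using Lemma~\ref{lem:mix}(a), we get $\EE\phi_i\le\tau+o(p)$ for all $i$. By \eqref{eq:mean}, there is $S'\subseteq S$ with $|S\setminus S'|=o(s)$ such that $\EE\phi_i=\tau+o(p)$ for $i\in S'$. If $s$ is constant, then $S'=S$.

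Fix $x\in V$. For $B\ni x$, put $J(B)=|B\setminus(T\cup\{x\})|$. Let $i\in S'$. By Lemma~\ref{lem:mix}(b), all but an $o(1)$ proportion of the sets $B\ni x$ satisfy $Mw_i(B)-\EE w_i=-q\,\EE_xw_i+o(p)$. Call these sets \emph{typical} for $i$. Since $\EE_xw_i=\EE_x\phi_i-\gamma^*\one_{x\in T}$, inequality \eqref{eq:local} gives
\begin{equation}\label{eq:typ}
\gamma^*(1+J(B))\le\EE_x\phi_i+o(1)\qquad\text{for typical }B\in\F_i.
\end{equation}
Among the sets containing $x$, the proportion with $J=0$ is $\gamma^*+o(1)$. By \eqref{eq:rho}, the proportion with $J=1$ is
\[\gamma^*(\ell-1)(N/u-1)+o(1)\le\gamma^*(\ell-1)(2^{1/\ell}-1)+o(1)\le\gamma^*\ln2+o(1).\]
As $\EE_x\phi_i\le1$, \eqref{eq:typ} forces $J(B)\le1$. Hence $\EE_xf_i\le1.7\gamma^*$ for all $i\in S'$, and so $\EE_x\phi_i\le1.7\gamma^*+o(1)$ for all $i$. Now \eqref{eq:typ} forces $J(B)=0$. Therefore
\begin{equation}\label{eq:cap}
\EE_xf_i\le\gamma^*+o(1)\quad(i\in S'),\qquad\EE_x\phi_i\le\gamma^*+o(1)\quad(i\in S).
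\end{equation}

Let $T'$ be the set of $x$ for which some $\F_i$ with $i\in S'$ has a typical member containing $x$. If $x\notin T'$, then $\EE_x\phi_j=o(1)$ for all $j\in S$. If $x\in T'$, we claim that $\EE_x\phi_j=\gamma^*+o(1)$ for all $j\in S$. By \eqref{eq:typ} and \eqref{eq:cap} this holds for some index $i$. If $s\to\infty$, then all the $\phi_j$ agree up to $o(1)$, and the claim follows. If $s$ is constant, then \eqref{eq:cap} shows that $\EE_xf_j=\gamma^*+o(1)$ for each $j\ne i$. So $\F_j$ has a typical member, and \eqref{eq:typ} applies to $j$ as well.

For $x\in T\triangle T'$ we have $|\EE_xw_i-\EE w_i|\ge1/3$. So Lemma~\ref{lem:mix}(a) gives $q|T\triangle T'|=o(1)$. Replacing $T$ by $T'$ therefore changes $g_T$ by $o(1)$ in norm and $\gamma^*$ by $o(1)$, and makes every $\EE_xw_i$ equal to $o(1)$. Finally, fix $i\in S'$. Then $\|1-\phi_i\|^2=O(1-\EE\phi_i)=O(1/s)$, and $|\EE_x\phi_i-\EE\phi_i|\ge1/3$ for $x\notin T'$. Lemma~\ref{lem:mix}(a), applied to $1-\phi_i$, gives $q|V\setminus T'|=O(1/s)$.
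\end{proof}

\subsection{Calculating the maximum degree}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take $T$ from Lemma~\ref{lem:clean}, and put $u=|T|$, $\G=\G(S,T)$ and $\eta=\eta_T=o(1)$. Let $h_i=\PP(\binom T\ell\setminus\F_i)$ and $\kappa_i=\PP(\F_i\setminus\binom T\ell)$. All these numbers are $o(1)$, and $\av(h_i+\kappa_i)\le\eta$. By \eqref{eq:deg},
\[e_i(B):=\frac{d_\F(B\cup\{i\})-d_\G(B\cup\{i\})}{sD'}=Mw_i(B)+\frac{d_{\F_\varnothing}(B)}{sD'}.\]
Let $\bar e_i$ be the mean of $e_i$ over $\binom T\ell$.

We first show that $e_i$ is nearly constant. By \eqref{eq:ratio}, $\EE|w_i|=O(\eta)$, and Lemma~\ref{lem:mix}(d) applies to $w_i$. The number $d_{\F_\varnothing}(B)/\binom{N-\ell}k$ is the mean of $Mf_\varnothing$ over the $k$-sets containing $B$, and $\binom{N-\ell}k=O(D'/p)$. By Jensen's inequality and Lemmas~\ref{lem:mix}(a) and~\ref{lem:outside}, the second term of $e_i$ therefore has standard deviation $O(s^{-1}(sp)^2\sqrt\eta)=o(p\sqrt\eta)$. Also $|\bar e_i-\EE e_i|=O(\|e_i-\EE e_i\|)=o(p)$. Combining these facts, we have for every $\HH\subseteq\binom V\ell$
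\begin{equation}\label{eq:flat}
\EE[|e_i-\bar e_i|\one_\HH]=o(p)(\eta+\PP(\HH)).
\end{equation}

Define the slack $\zeta_i=\delta'-c_u\rho_u-\bar e_i$. By \eqref{eq:clique}, each $B\in\F_i$ satisfies
\begin{equation}\label{eq:slack}
e_i(B)-\bar e_i\le\zeta_i-(q/3)\one_{B\not\subseteq T}.
\end{equation}
The left-hand side has mean zero on $\binom T\ell$. So \eqref{eq:flat}, applied to $\binom T\ell\setminus\F_i$ and to $\F_i\setminus\binom T\ell$ respectively, gives
\begin{equation}\label{eq:two}
\zeta_i\ge-o(p)(\eta+h_i),\qquad q\kappa_i/4\le\zeta_i^+\kappa_i+o(p\eta).
\end{equation}

Next we estimate $\av\bar e_i$. A $k$-set $A$ with $|A\cap S|=j$ is disjoint from $(s+1-j)\binom{|T\setminus A|}\ell$ singles of $\G$. Let $W(A)$ be this number divided by $s\binom{u-\ell}\ell$. Double counting gives
\[\av\bar e_i=\frac{\rho_u}Z\sum_A(\one_\F(A)-\one_\G(A))\,W(A).\]
If $A$ is a single of $\G$, then $W(A)=1$. If $A\notin\G$, then $W(A)\ge1$. This is clear for $j=1$, and for $j=0$ we have $W(A)\ge(1+1/s)(1-O(p))$. Suppose that $A$ is a core set with $J$ points in $V\setminus T$. Then $|T\setminus A|=u-\ell+(j-1+J)$, so for some absolute constant $K$,
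\[W(A)\le\Big(1-\frac{j-1}s\Big)\exp(Kp(j-1+J))\le\exp\Big(KpJ-\frac1{2s}\Big).\]
This exceeds $1$ only if $J>1/(2Ksp)\ge2$. As $pJ\le p|V\setminus T|=O(1/s)$, it follows that $(W(A)-1)^+=O\big(sp^2\binom J2\big)$. The mean of $\binom J2$ over the core sets is $O(p^2|V\setminus T|^2)=O(s^{-2})$, and there are $O(spZ)$ core sets. So the sum of $(W-1)^+$ over them is $O(p^3Z)$. Since $|\F|-|\G|=(\tau-c_u)Z$, we obtain $\av\bar e_i\ge\rho_u(\tau-c_u)-O(p^3)$. With \eqref{eq:two}, this gives
\begin{equation}\label{eq:avslack}
-o(p\eta)\le\av\zeta_i\le\delta'-\tau\rho_u+O(p^3).
\end{equation}

By \eqref{eq:steps}, $|\rho_t-\rho_u|=O(p|c_t-c_u|)=O(p(\eta+p))$. So \eqref{eq:link}, \eqref{eq:two} and \eqref{eq:avslack} yield
\begin{equation}\label{eq:plus}
\av\zeta_i^+=O(p(\eta+p)).
\end{equation}
If $\eta\ge p$, then $\av(\zeta_i^+\kappa_i)=o(p\eta)$ because each $\kappa_i$ is $o(1)$. If $\eta<p$, the same holds because each $\zeta_i^+$ is $O(sp^2)=o(p)$. In both cases \eqref{eq:two} gives $\av\kappa_i=o(\eta)$. Together with Lemma~\ref{lem:outside}, this proves that $|\F\setminus\G|=o(|\F\triangle\G|)$.

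It follows that $c_u-\tau=(1-o(1))\eta\ge0$. Hence $u\ge t$ and $\eta=O(p(u-t+1))$. Now \eqref{eq:avslack} reads
\[\delta'\ge\tau\rho_u-o(p^2)(u-t+1).\]
As $\rho_u-\rho_t=\Theta(p^2(u-t))$, comparison with \eqref{eq:link} shows that $u-t=O(1)$. So $\eta=O(p)$ and $\delta'\ge\tau\rho_u-o(p^2)$, which is the required bound on $\Delta$.

Finally, suppose that $k^2=o(n)$. A set of size at most $k$ is then disjoint from a $1-o(1)$ proportion of the $k$-sets, and of the $\ell$-sets. So $M\phi\ge-(1+o(1))\EE\phi^-$ pointwise, for any $\phi$. The function $\psi$ of Lemma~\ref{lem:outside} therefore satisfies $M\psi-\EE\psi\ge-O(p)$, and \eqref{eq:psi} shows that $\F_\varnothing$ is empty. Also $\EE w_i^+\le2\av\kappa_j=o(p)$ and $\EE w_i^-=O(p)$. Hence $e_i=Mw_i\ge\EE w_i-o(p)=\bar e_i-o(p)$ everywhere. By \eqref{eq:plus}, $\zeta_i^+=o(p)$. So \eqref{eq:slack} gives $\F_i\subseteq\binom T\ell$, and $\F\subseteq\G$.
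\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Example~\ref{ex:upper} proves (iii), and shows that $\G_t$ gives equality in (ii). If the rest fails for some $\eps$ and every $C$, then there is a sequence of counterexamples with $sp\to0$ and $\Delta(\F)\le\Phi$. Apply Theorem~\ref{thm:structure} to it. Since $\Phi_u\ge\Phi$, part (i) holds. Since $\Phi_u\ge(1+\Omega(p^2))\Phi$ for $u>t$, we must have $u=t$. If $|\F|=|\G_t|$, then $|\F\setminus\G|=\frac12|\F\triangle\G|$, so $\F=\G$. Thus (ii) holds too, a contradiction.
\end{proof}

Corollary~\ref{cor:jump} follows from Theorem~\ref{thm:main}(i) and \eqref{eq:jump}. (If $|\F|>|\D_{[s+1]}|$, pass to a subfamily of size $|\D_{[s+1]}|$.)

\begin{proof}[Proof of Corollary \ref{cor:clean}]
If $k=1$, then $|\F|\ge s+1$ and $\Delta(\F)=|\F|-1$, which suffices. So let $k\ge2$, and consider a sequence with $p\to0$. While $|\F|>|\D_{[s+1]}|$ we may replace $s$ by $s+1$, so assume that $|\F|\le|\D_{[s+1]}|$. Let $\alpha$ be the density of $\F$, and $\theta=k/(n-k)$.

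Suppose first that $\binom s2\theta\ge1$. Then $1\ge(1-\alpha)(1+\theta)^s\ge(1-\alpha)(1+(s+1)\theta)$, so $\theta(1-\alpha)\le\alpha/(s+1)$. The least eigenvalue of $M$ is $-\theta$. So, as in Hoffman's bound,
\[\Delta(\F)/D\ge\EE[\one_\F M\one_\F]/\alpha\ge\alpha-\theta(1-\alpha)\ge\frac s{s+1}\alpha.\]

Otherwise $sp=O(\sqrt p)$, and Theorem~\ref{thm:main} gives $\Delta(\F)\ge(1-p^2)\rho_t\Phi_N$. Put $m_1=\tau Z$, and $m_j=\binom{s+1}j\binom N{k-j}$ for $2\le j\le k$. Then $\sum_jm_j=|\F|\ge Z/2$ and
\[\sum_j(j-1)m_j\le\binom{s+1}2\binom{n-2}{k-2}\le(1+o(1))\frac{s\ell}n|\F|.\]
The ratio $\binom{N-\ell}{k-j}/\binom N{k-j}$ increases with $j$, so
\[\Phi_N=\sum_j\frac{s+1-j}{s+1}\,m_j\frac{\binom{N-\ell}{k-j}}{\binom N{k-j}}\ge\frac s{s+1}|\F|\,\pi(N,\ell)\Big(1-\frac\ell n-o(p)\Big).\]
By \eqref{eq:incr} with $r=s$, $\pi(N,\ell)=(1+(k+\ell)/n+o(p))\,\pi(n,k)$. Also $\ell\sigma(\tau)\le\ell^2(2^{1/\ell}-1)\le0.83k$, so $\rho_t\ge1-0.83p-o(p)$. Multiplying these estimates gives
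\[\Delta(\F)\ge(1+0.17p-o(p))\,\frac s{s+1}|\F|\,\pi(n,k).\qedhere\]
\end{proof}

\section{Relation to the dense minimizer conjecture}

It is observed in \cite[Section 2]{CEFL} that the sparse problem leads to the dense one when the links are assumed to be equal. We use this connection in the opposite direction.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Consider a sequence with $p\to0$. Lemma~\ref{lem:thin} gives $\A\subseteq\binom{[t]}k$ of size $m$ with $\Delta(\A)\le(1+o(p^2))m\pi(t,k)+2$, which is the upper bound. Let $\F\subseteq\binom{[n]}k$ have size $m$ and maximum degree $\Delta_m$. Define $\F^*\subseteq\binom{[n+2]}{k+1}$ to consist of all the sets containing $S=\{n+1,n+2\}$, together with the sets $A\cup\{i\}$ for $A\in\F$ and $i\in S$.

Then $\Delta(\F^*)=\Delta_m$. The family $\F^*$ is not a star, and its size parameter is $2m/\binom nk\in[1,2]$. For this family, with $s=1$, we have $\Phi_u=m\pi(u,k)$, and the two definitions of $t$ agree. So Theorem~\ref{thm:main} gives the lower bound, and shows that $\binom{[t]}k$ is a minimizer when $m=\binom tk$.

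Now let $k^2=o(n)$, and put $Q=m\pi(t,k)k^2/t^2$. Passing to a subsequence, either $k\ge3$ and $Q\to\infty$, or $k=2$ and $Q\to2$. In both cases $\Delta_m\le\Delta(\A)\le(1+O(p^2))\Phi$, so Theorem~\ref{thm:structure} applies to $\F^*$. Its two popular points are those of $S$. Hence $\F\subseteq\binom Tk$ for a set $T$ of size $u\ge t$, and $\Delta_m\ge(1-o(p^2))m\pi(u,k)$.

If $u=t$, we are done after relabelling. If $u>t$, then $\pi(u,k)\ge(1+k^2/t^2)\pi(t,k)$, and so
\[\Delta_m-\Delta(\A)\ge(1-o(1))Q-2>-1.\]
Both degrees are integers, so $\A$ is a minimizer.
\end{proof}

\end{document}
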